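\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\As}{\mathsf{As}}
\newcommand{\Dias}{\mathsf{Dias}}
\newcommand{\Dend}{\mathsf{Dend}}
\newcommand{\oc}{\circ_{(1)}}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{A Koszul completion of the operadic butterfly}
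\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We answer a twenty year old question of Loday by completing the operadic butterfly with a self-dual Koszul operad. It has four generators, and its component of arity $n$ has the dimension $4^{n-1}$ that Loday expected. The answer comes from a general theorem: every self-dual morphism between a Koszul operad and its dual factors through a self-dual Koszul operad. We also show that the least possible number of generators of a Koszul completion is three.
\end{abstract}

\maketitle

\section{Introduction}

Commutative, associative and Lie algebras, together with the Zinbiel, dendriform, diassociative and Leibniz algebras studied by Loday, are related by functors that fit into one diagram, known as the operadic butterfly. On the level of operads, it is the solid part of the diagram
\[
\xymatrix@R=1.1em@C=1.6em{
 & & \text{?}\ar@{-->}[dl] & & \\
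 & \Dend\ar[dl] & & \Dias\ar[dl]\ar@{-->}[ul] & \\
\mathsf{Zinb} & & \As\ar[ul]\ar[dl] & & \mathsf{Leib}\ar[ul]\ar[dl] \\
 & \mathsf{Com}\ar[ul] & & \mathsf{Lie}\ar[ul] &
}
\]
Each of the seven operads is Koszul, and Koszul duality acts on the picture as the reflection in its vertical axis. In \cite{Butterfly}, Loday asked for an operad that fills the vacant position at the top. Such an operad should be isomorphic to its dual, dendriform algebras should be particular algebras over it, and suitable sums of its operations should define diassociative algebras. He proposed two operads $\calX^+$ and $\calX^-$ with four generators and sixteen relations and raised the question of the Koszul property, expecting the dimension $4^{n-1}$ in arity $n$. Both candidates have since been ruled out, and the existence of a Koszul completion remained open; see the account of Dotsenko and Jumadildayev \cite{DJ}. In this paper we construct one.

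We obtain it by factoring a morphism. A completion is a factorization of the composite $\Dias\to\As\to\Dend$, and this composite coincides with its own Koszul dual. To any morphism $\varphi\colon\calP\to\calQ$ of binary quadratic operads we attach a quadratic operad $\Cyl(\varphi)$ through which it factors, and which we call its mapping cylinder. We compute its size by comparing a spanning set with an explicit algebra, and we deduce the Koszul property by a degeneration argument. The decisive fact is that the construction commutes with Koszul duality, so that a self-dual morphism has a self-dual cylinder.

\medskip

Our results are collected in the following statement. Here $a*b=a\prec b+a\succ b$.

\begin{itheorem}[Th.~\ref{th:factor}, Th.~\ref{th:main}, Th.~\ref{th:small}]
Let $\calX$ be the operad generated by four operations $\dashv$, $\vdash$, $\prec$, $\succ$ subject to
\begin{itemize}
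\item the five diassociative relations for $\dashv$ and $\vdash$,
\item the three dendriform relations for $\prec$ and $\succ$,
\item the eight relations
\[
(a\circ b)\bullet c=(a*b)\bullet c,\qquad a\bullet(b\circ c)=a\bullet(b*c),
\]
where $\circ\in\{\dashv,\vdash\}$ and $\bullet\in\{\prec,\succ\}$.
\end{itemize}
Then $\calX$ is Koszul and self-dual, it completes the operadic butterfly, and $\dim\calX(n)=4^{n-1}$ for all $n\ge1$. There is also a Koszul completion with three generators, and there is none with fewer.

More generally, if $\calQ$ is a binary Koszul operad, every self-dual morphism $\calQ^!\to\calQ$ factors through a self-dual Koszul operad with the underlying collection $\calQ^!\circ\calQ$.
\end{itheorem}

Let us describe the earlier work. Diassociative and dendriform algebras were introduced by Loday, who proved that their operads are Koszul and dual to each other \cite{Dialgebras}. The operads $\calX^\pm$ of \cite[Th.~4.1]{Butterfly} are obtained by adding one relation to the fifteen relations of a product of these two operads; our construction does not use that product. Laubie found by computer that $\dim\calX^+(4)=58$ and $\dim\calX^-(4)=56$, as reported in \cite{DJ}. Dotsenko and Jumadildayev then determined all the dimensions, which for $n\ge5$ are $\binom{2n}{n-1}+1$ and $\binom{2n}{n-1}$ respectively, and showed that neither operad is Koszul \cite{DJ}. Our proofs of the Koszul property rest on the distributive laws of Markl \cite{Markl} and on the idea of a filtered distributive law, for which we refer to Dotsenko and Griffin \cite{DG}. For $\varphi=0$, the mapping cylinder is the familiar operad defined by the zero distributive law.

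We do not classify the Koszul completions. It would be interesting to do so for three generators, and to know whether the operad $\calX$ has Koszul deformations that are still completions.

\section{Conventions and preliminary results}

The ground field $\kk$ has characteristic zero. Our reference for operads and Koszul duality is \cite{LV}. Every operad below is generated by a finite-dimensional space of binary operations of homological degree zero. In this section and the next one, operads may be taken either all symmetric or all nonsymmetric. In the symmetric case, subspaces and linear maps are understood to be compatible with the actions of the symmetric groups.

Let $\calT(V)$ be the free operad on a space $V$ of binary operations. Its component $\calT(V)(3)$ is a direct sum of $c$ copies of $V\otimes V$, indexed by trees with two vertices; here $c=2$ in the nonsymmetric case and $c=3$ in the symmetric one. For $U,W\subset V$, we denote by $U\oc W\subset\calT(V)(3)$ the span of the trees whose root is labelled by an element of $U$ and whose other vertex is labelled by an element of $W$.

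We write $V^\vee$ for the dual of $V$, twisted by the sign representation in the symmetric case. There is a perfect pairing between $\calT(V^\vee)(3)$ and $\calT(V)(3)$. Different trees are orthogonal for it, and on each tree it is, up to a sign, the tensor square of the pairing between $V^\vee$ and $V$. In particular,
\begin{equation}\label{eq:orth}
\langle U'\oc W',\,U\oc W\rangle=0\quad\text{if } U'\perp U \text{ or } W'\perp W.
\end{equation}
The Koszul dual of a quadratic operad $\calP=\calT(E)/(R)$ is $\calP^!=\calT(E^\vee)/(R^\perp)$, see \cite{GK} and \cite[Sec.~7.6, 7.7]{LV}.

A morphism $\varphi\colon\calT(E)/(R)\to\calT(F)/(S)$ of quadratic operads is the same as a linear map $E\to F$ that sends $R$ into $S$; we denote this map by $\varphi$ too. Its transpose sends $S^\perp$ into $R^\perp$, and so defines a morphism $\varphi^!$ between the dual operads, going in the opposite direction. We say that a morphism $\varphi\colon\calQ^!\to\calQ$ is \emph{self-dual} if $\varphi^!=\varphi$.

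An operad is Koszul if and only if, for each $n$, the homology of its bar construction in arity $n$ is concentrated in degree $n-1$. The bar construction is functorial, so a retract of a Koszul operad is Koszul. The dual of a Koszul operad is Koszul as well.

Let $\calP=\calT(E)/(R)$ and $\calQ=\calT(F)/(S)$ be quadratic operads, and let
\[
\lambda\colon F\oc E\to E\oc F
\]
be a linear map. We denote by $\calP\vee_\lambda\calQ$ the quotient of $\calT(E\oplus F)$ by the ideal generated by $R$, by $S$, and by the elements $w-\lambda(w)$ with $w\in F\oc E$. The last relations move the vertices labelled by $E$ towards the root, so the natural map $\calP\circ\calQ\to\calP\vee_\lambda\calQ$ is surjective. We shall use the following theorem on distributive laws, see \cite{Markl} and \cite[Sec.~8.6]{LV}.

\begin{proposition}\label{prop:markl}
If $\calP$ and $\calQ$ are Koszul and the map $\calP\circ\calQ\to\calP\vee_\lambda\calQ$ is bijective, then $\calP\vee_\lambda\calQ$ is Koszul.
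\end{proposition}

Our relations will have this shape only up to lower terms. Let us grade $\calT(E\oplus F)$ by the number of vertices labelled by $E$, and call the nonzero homogeneous component of highest degree of an element its \emph{top component}. The next statement is a version of the method of filtered distributive laws \cite{DG}.

\begin{proposition}\label{prop:filtered}
Let $\calO$ be a quotient of $\calT(E\oplus F)$ by quadratic relations. Suppose that the top components of these relations span a space containing the defining relations of $\calP\vee_\lambda\calQ$, and that
\[
\dim\calO(n)\ge\dim(\calP\circ\calQ)(n)\quad\text{for all } n.
\]
Then the natural map $\calP\circ\calQ\to\calO$ is bijective. If $\calP$ and $\calQ$ are Koszul, then so is $\calO$.
\end{proposition}

\begin{proof}
Let the $k$-th term of a filtration of $\calO$ be spanned by the trees with at most $k$ vertices labelled by $E$. This increasing filtration is compatible with compositions and finite in each arity. The associated graded operad $\gr\calO$ is generated by $E\oplus F$, and the top components of the relations of $\calO$ vanish in it. Hence we have surjections
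\[
\calP\circ\calQ\twoheadrightarrow\calP\vee_\lambda\calQ\twoheadrightarrow\gr\calO .
\]
By the assumption on dimensions, both are bijective, which gives the first claim.

If $\calP$ and $\calQ$ are Koszul, then $\gr\calO$ is Koszul by Proposition~\ref{prop:markl}. In each arity, the bar construction of $\calO$ is a finite-dimensional filtered complex whose associated graded complex is the bar construction of $\gr\calO$. Passing to the associated graded complex cannot decrease the dimension of any homology group, so $\calO$ is Koszul.
\end{proof}

\section{Mapping cylinders of quadratic operads}

\subsection{The construction}

Throughout this section, $\varphi\colon\calP\to\calQ$ is a morphism of quadratic operads, with $\calP=\calT(E)/(R)$ and $\calQ=\calT(F)/(S)$. We put
\[
V=E\oplus F,\qquad K=\{e-\varphi(e)\colon e\in E\}\subset V,
\]
so that $V=K\oplus F$.

\begin{definition}
The \emph{mapping cylinder} of $\varphi$ is the quadratic operad
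\[
\Cyl(\varphi)=\calT(V)/(R+S+F\oc K).
\]
\end{definition}

Thus an algebra over $\Cyl(\varphi)$ is both a $\calP$-algebra and a $\calQ$-algebra, and the operations of $\calQ$ do not distinguish the argument $e(a,b)$ from the argument $\varphi(e)(a,b)$.

The spaces $R$ and $S$ lie in $E\oc E$ and $F\oc F$ respectively, and $F\oc K$ projects isomorphically onto $F\oc E$. Hence the sum in the definition is direct, and the space of relations has dimension
\begin{equation}\label{eq:count}
\dim R+\dim S+c\dim E\dim F .
\end{equation}

The inclusions of $E$ and $F$ into $V$ define morphisms
\[
\iota\colon\calP\to\Cyl(\varphi),\qquad\sigma\colon\calQ\to\Cyl(\varphi).
\]
The linear maps $\rho(e+f)=e$ and $\pi(e+f)=\varphi(e)+f$ define morphisms
\[
\rho\colon\Cyl(\varphi)\to\calP,\qquad\pi\colon\Cyl(\varphi)\to\calQ .
\]
Indeed, $\rho$ annihilates $F$ and is the identity on $R$, while $\pi$ annihilates $K$, is the identity on $S$, and sends $R$ into $S$. We have
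\begin{equation}\label{eq:retract}
\pi\iota=\varphi,\qquad\rho\iota=\mathrm{id}_\calP,\qquad\pi\sigma=\mathrm{id}_\calQ .
\end{equation}
In particular, $\iota$ is injective and $\pi$ is surjective.

\subsection{The Koszul property and duality}

\begin{proposition}\label{prop:size}
The natural map $\calP\circ\calQ\to\Cyl(\varphi)$ is bijective. The operad $\Cyl(\varphi)$ is Koszul if and only if both $\calP$ and $\calQ$ are Koszul.
\end{proposition}

\begin{proof}
The top components of the three groups of relations span $R$, $S$ and $F\oc E$. These are the relations of $\calP\vee_\lambda\calQ$ for $\lambda=0$. To apply Proposition~\ref{prop:filtered}, we need a lower bound for the dimensions, and we obtain it by constructing an algebra.

Let $A$ be a $\calQ$-algebra, which we also regard as a $\calP$-algebra by means of $\varphi$. Let $B=\calP(A)$ be the free $\calP$-algebra on the vector space $A$. We denote by $i\colon A\to B$ the inclusion of generators, and by $p\colon B\to A$ the homomorphism of $\calP$-algebras with $pi=\mathrm{id}_A$. The operations from $E$ already act on $B$ and satisfy the relations $R$. We let $f\in F$ act by
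\[
f(b,b')=i\bigl(f(p(b),p(b'))\bigr).
\]
Then $p$ commutes with the operations from $F$. Consequently, the value of a composite of two such operations on elements of $B$ is obtained by applying $p$ to these elements, evaluating the composite in $A$, and applying $i$. This proves the relations $S$. Next,
\[
p(e(b,b'))=\varphi(e)(p(b),p(b'))=p(\varphi(e)(b,b')),
\]
so the operations from $K$ take values in $\ker p$. The operations from $F$ vanish as soon as one argument belongs to $\ker p$, so the relations $F\oc K$ hold too. Thus $B$ is a $\Cyl(\varphi)$-algebra, and $i$ is a homomorphism of $\calQ$-algebras.

Now let $A=\calQ(W)$ be free. Then $B=(\calP\circ\calQ)(W)$ is generated by $W$: the operations from $F$ produce $i(A)$, and the operations from $E$ produce the rest. Hence $B$ is a quotient of the free $\Cyl(\varphi)$-algebra on $W$, and the quotient map respects the multigrading defined by a basis of $W$. Comparing the multilinear components, we obtain
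\[
\dim\Cyl(\varphi)(n)\ge\dim(\calP\circ\calQ)(n).
\]
Proposition~\ref{prop:filtered} now gives the first claim and the ``if'' part of the second one. The ``only if'' part holds because $\calP$ and $\calQ$ are retracts of $\Cyl(\varphi)$ by \eqref{eq:retract}.
\end{proof}

The dual morphism $\varphi^!\colon\calQ^!\to\calP^!$ has its own cylinder, generated by $F^\vee\oplus E^\vee$. We denote its structure morphisms by $\iota'\colon\calQ^!\to\Cyl(\varphi^!)$ and $\pi'\colon\Cyl(\varphi^!)\to\calP^!$.

\begin{proposition}\label{prop:dual}
There is an isomorphism $\Cyl(\varphi)^!\cong\Cyl(\varphi^!)$ that identifies $\pi^!$ with $\iota'$ and $\iota^!$ with $\pi'$.
\end{proposition}

\begin{proof}
Consider the transposes
\[
\pi^!\colon F^\vee\to V^\vee,\qquad\rho^!\colon E^\vee\to V^\vee .
\]
They are injective, with the images $K^\perp$ and $F^\perp$ respectively. Since $V=K\oplus F$, they define an isomorphism $F^\vee\oplus E^\vee\cong V^\vee$. Under this isomorphism, the relations of $\Cyl(\varphi^!)$ become
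\begin{equation}\label{eq:dualrel}
\pi^!(S^\perp)+\rho^!(R^\perp)+F^\perp\oc K',
\end{equation}
where $K'$ consists of the elements $\pi^!(\xi)-\rho^!\varphi^!(\xi)$ with $\xi\in F^\vee$. Both terms of such an element take the value $\xi(\varphi(e))$ on $e\in E$, so $K'\perp E$.

Let us check that \eqref{eq:dualrel} annihilates the relations of $\Cyl(\varphi)$. For the first two summands, this follows from the fact that $\pi$ sends these relations into $S$ and $\rho$ sends them into $R$. For the third summand, we use \eqref{eq:orth}. It annihilates $R\subset E\oc E$ because $K'\perp E$. It annihilates $S$ and $F\oc K$ because the roots of the trees in these two spaces are labelled by $F$.

By \eqref{eq:count}, the dimensions of the spaces of relations of $\Cyl(\varphi)$ and of $\Cyl(\varphi^!)$ add up to
\[
c(\dim E)^2+c(\dim F)^2+2c\dim E\dim F=\dim\calT(V)(3).
\]
Therefore \eqref{eq:dualrel} is the whole annihilator, and we obtain the required isomorphism.

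By construction, it identifies $\pi^!$ with $\iota'$. Transposing \eqref{eq:retract}, we get $\iota^!\pi^!=\varphi^!$ and $\iota^!\rho^!=\mathrm{id}$. So $\iota^!$ acts as $\varphi^!$ on $F^\vee$ and as the identity on $E^\vee$, which is the definition of $\pi'$.
\end{proof}

\subsection*{Factorization theorem}

Applying the two propositions to a self-dual morphism, we arrive at the general result announced in the introduction.

\begin{theorem}\label{th:factor}
Let $\calQ$ be a Koszul operad, and let $\varphi\colon\calQ^!\to\calQ$ be a self-dual morphism. Then $\varphi$ factors as
\[
\calQ^!\xrightarrow{\ \iota\ }\Cyl(\varphi)\xrightarrow{\ \pi\ }\calQ,
\]
where $\iota$ is split injective, $\pi$ is split surjective, and $\Cyl(\varphi)$ is a Koszul operad with the underlying collection $\calQ^!\circ\calQ$. There is an isomorphism $\Cyl(\varphi)^!\cong\Cyl(\varphi)$ that identifies $\iota^!$ with $\pi$ and $\pi^!$ with $\iota$.
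\end{theorem}

\begin{proof}
The factorization and the splittings are given by \eqref{eq:retract}. The operads $\calQ^!$ and $\calQ$ are Koszul, so Proposition~\ref{prop:size} applies. The last claim is Proposition~\ref{prop:dual} with $\varphi^!=\varphi$.
\end{proof}

\section{Koszul completions of the butterfly}

From now on, operads are nonsymmetric, and $f_\calO(t)=\sum_{n\ge1}\dim\calO(n)t^n$. To place such an operad in the butterfly, one replaces $\calO(n)$ with $\calO(n)\otimes\kk S_n$; this preserves the Koszul property and commutes with Koszul duality. For two operations $u$ and $v$, we write
\[
L(u,v)=(a\mathbin{u}b)\mathbin{v}c,\qquad R(u,v)=a\mathbin{u}(b\mathbin{v}c).
\]
The elements $L$ are orthogonal to the elements $R$, and
\[
\langle L(u,v),L(u',v')\rangle=\langle u,u'\rangle\langle v,v'\rangle=-\langle R(u,v),R(u',v')\rangle .
\]

The operad $\Dias$ is generated by $\dashv$ and $\vdash$ subject to
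\begin{equation}\label{eq:dias}
\begin{gathered}
L(\dashv,\dashv)=R(\dashv,\dashv),\qquad L(\dashv,\dashv)=R(\dashv,\vdash),\qquad L(\vdash,\dashv)=R(\vdash,\dashv),\\
L(\dashv,\vdash)=R(\vdash,\vdash),\qquad L(\vdash,\vdash)=R(\vdash,\vdash).
\end{gathered}
\end{equation}
The operad $\Dend$ is generated by $\prec$ and $\succ$ subject to
\begin{equation}\label{eq:dend}
L(\prec,\prec)=R(\prec,*),\qquad L(\succ,\prec)=R(\succ,\prec),\qquad L(*,\succ)=R(\succ,\succ),
\end{equation}
where $*$ is the sum of $\prec$ and $\succ$. The sum of these three relations says that $*$ is associative.

We shall need the following results of \cite{Dialgebras}. Both operads are Koszul. They are dual to each other, the basis $(\dashv,\vdash)$ being dual to the basis $(\prec,\succ)$. We have $\dim\Dias(n)=n$ and $\dim\Dend(n)=c_n=\frac1{n+1}\binom{2n}{n}$. In other words, $f_{\Dias}(t)=t/(1-t)^2$, and the series $C=f_{\Dend}(t)$ satisfies
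\begin{equation}\label{eq:catalan}
C=t(1+C)^2 .
\end{equation}

Let $\varphi\colon\Dias\to\As\to\Dend$ be the composite of two arrows of the butterfly. It sends both $\dashv$ and $\vdash$ to $*$. The following definition contains the requirements on the missing operad as they are stated in \cite{DJ}. We also ask that the new square commute and that Koszul duality exchange the two new arrows.

\begin{definition}\label{def:completion}
A \emph{completion} of the operadic butterfly is a quadratic operad $\calO$ with morphisms $\iota\colon\Dias\to\calO$ and $\pi\colon\calO\to\Dend$ such that
\begin{itemize}
\item $\pi$ is surjective and $\pi\iota=\varphi$,
\item there is an isomorphism $\calO^!\cong\calO$ that identifies $\iota^!$ with $\pi$ and $\pi^!$ with $\iota$.
\end{itemize}
\end{definition}

\subsection{Main theorem}

The operad $\calX$ of the introduction is, by definition, $\Cyl(\varphi)$.

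\begin{theorem}\label{th:main}
The operad $\calX$ is a Koszul completion of the operadic butterfly with four generators and sixteen relations. Both $\Dias$ and $\Dend$ are retracts of $\calX$, and
\[
\dim\calX(n)=4^{n-1}\quad\text{for all } n\ge1.
\]
\end{theorem}

\begin{proof}
In the dual bases $(\dashv,\vdash)$ and $(\prec,\succ)$, all entries of the matrix of $\varphi$ are equal to $1$. This matrix is symmetric, so $\varphi$ is self-dual. By Theorem~\ref{th:factor}, the operad $\calX$ is a Koszul completion and has $\Dias$ and $\Dend$ as retracts. By \eqref{eq:count}, it has $5+3+8=16$ relations.

Its underlying collection is $\Dias\circ\Dend$, so $f_\calX(t)=C/(1-C)^2$. Equation \eqref{eq:catalan} gives
\[
\frac{(1-C)^2}{C}=\frac{(1+C)^2}{C}-4=\frac1t-4,
\]
and hence $f_\calX(t)=t/(1-4t)$.
\end{proof}

\begin{remark}
The self-duality of $\calX$ is given by the symmetric bilinear form whose Gram matrix in the basis $(\dashv,\vdash,\prec,\succ)$ is
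\[
\begin{pmatrix}1&1&1&0\\1&1&0&1\\1&0&0&0\\0&1&0&0\end{pmatrix}.
\]
The operad $\calX$ also shares the left-right symmetry of $\Dias$ and $\Dend$: its relations are preserved if one reverses the order of the arguments and exchanges $\dashv$ with $\vdash$ and $\prec$ with $\succ$.
\end{remark}

\begin{remark}
The two functors have the same form as for Loday's operads $\calX^\pm$, whose generators are denoted by $x$, $y$, $z$, $t$ in \cite{DJ}. Consider the generators
\begin{gather*}
x(a,b)=a\prec b,\qquad t(a,b)=a\dashv b-a\prec b,\\
y(a,b)=a\succ b,\qquad z(a,b)=a\vdash b-a\succ b
\end{gather*}
of $\calX$. The diassociative operations of an $\calX$-algebra are the sums $x+t$ and $y+z$, and dendriform algebras are precisely the $\calX$-algebras in which $x=z$ and $y=t$.
\end{remark}

\subsection{A completion with three generators}

In the operad $\calX$, the operations $\vdash$ and $*$ are two different associative products. It is possible to manage with one. Let $\calY$ be the operad generated by $\dashv$, $\vdash$ and $\prec$, in which we put $a\succ b=a\vdash b-a\prec b$, subject to the relations \eqref{eq:dias}, \eqref{eq:dend} and
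\begin{equation}\label{eq:mixed}
(a\dashv b)\prec c=(a\vdash b)\prec c,\qquad a\prec(b\dashv c)=a\prec(b\vdash c).
\end{equation}
The last relation of \eqref{eq:dend} follows from the first two and the associativity of $\vdash$, so we may omit it.

\begin{theorem}\label{th:small}
Every completion of the operadic butterfly has at least three generators. The operad $\calY$ is a Koszul completion with three generators. Both $\Dias$ and $\Dend$ are retracts of $\calY$, and
\[
\dim\calY(n)=c_{n+1}-c_n\quad\text{for all } n\ge1.
\]
\end{theorem}

\begin{proof}
Let $\calO$ be a completion. The map $\pi$ is surjective on generators, so its transpose $\iota$ is injective on generators. The difference of $\dashv$ and $\vdash$ is annihilated by $\varphi=\pi\iota$, so its image under $\iota$ is a nonzero element of the kernel of the surjection $\calO(2)\to\Dend(2)$. Hence $\dim\calO(2)\ge3$.

To study $\calY$, we put $a\diamond b=a\dashv b-a\vdash b$ and use the generators $\vdash$, $\prec$, $\diamond$. Consider the elements
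\begin{align*}
r_1&=L(\vdash,\vdash)-R(\vdash,\vdash),\\
r_2&=L(\prec,\prec)-R(\prec,\vdash),\\
r_3&=L(\vdash,\prec)-L(\prec,\prec)-R(\vdash,\prec)+R(\prec,\prec),\\
r_4&=L(\diamond,\vdash),\qquad r_5=L(\diamond,\prec),\qquad r_6=R(\prec,\diamond),\\
r_7&=R(\vdash,\diamond)-L(\vdash,\diamond),\\
r_8&=R(\diamond,\diamond)+L(\vdash,\diamond),\\
r_9&=L(\diamond,\diamond)-R(\diamond,\vdash)+L(\vdash,\diamond).
\end{align*}
The five relations \eqref{eq:dias} are, in order,
\[
r_1+r_4+r_9-r_7-r_8,\qquad r_1+r_4+r_9,\qquad r_1-r_7,\qquad r_1+r_4,\qquad r_1 .
\]
The first two relations \eqref{eq:dend} are $r_2$ and $r_3$, and the relations \eqref{eq:mixed} are $r_5$ and $r_6$. Thus $r_1,\ldots,r_9$ span the space of relations of $\calY$. They are linearly independent, since each of them contains a monomial that occurs in no other.

\emph{The morphisms.} The definition of $\calY$ provides morphisms $\iota\colon\Dias\to\calY$ and $\Dend\to\calY$. The first one has a left inverse, which sends $\prec$ to zero and fixes $\dashv$ and $\vdash$; indeed, this annihilates $r_2$, $r_3$, $r_5$ and $r_6$. The second one has the left inverse $\pi$ which sends $\diamond$ to zero, $\vdash$ to $*$, and $\prec$ to $\prec$; indeed, this annihilates $r_4,\ldots,r_9$. Clearly, $\pi\iota=\varphi$.

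\emph{Self-duality.} We identify $\calY(2)$ with its dual using the nondegenerate symmetric form whose only nonzero values on our generators are
\[
\langle\vdash,\vdash\rangle=\langle\prec,\diamond\rangle=\langle\diamond,\prec\rangle=1 .
\]
A monomial then pairs nontrivially only with the monomial obtained from it by exchanging $\prec$ and $\diamond$. Looking for such pairs of monomials in our list, we see that only five pairings $\langle r_i,r_j\rangle$ with $i\le j$ have nonzero terms:
\begin{gather*}
\langle r_1,r_1\rangle=1-1,\qquad\langle r_2,r_9\rangle=1-1,\\
\langle r_3,r_7\rangle=-1+1,\qquad\langle r_3,r_8\rangle=1-1,\qquad\langle r_3,r_9\rangle=1-1 .
\end{gather*}
So the relations span an isotropic subspace of dimension $9$ in a space of dimension $18$. It coincides with its annihilator, and $\calY^!\cong\calY$.

The morphism $\iota^!$ sends a generator $v$ to the combination of $\prec$ and $\succ$ with the coefficients $\langle v,\dashv\rangle$ and $\langle v,\vdash\rangle$. For $v$ equal to $\vdash$, $\prec$, $\diamond$, these coefficients are $(1,1)$, $(1,0)$, $(0,0)$ respectively, so $\iota^!=\pi$. As the form is symmetric, we also have $\pi^!=\iota$. Thus $\calY$ is a completion.

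\emph{A lower bound for dimensions.} Let $A$ be a dendriform algebra. We regard it as an associative algebra under $*$, and denote by $A^+=\kk1\oplus A$ its unital hull. The space $B=A\otimes A^+$ is an $A$-bimodule, with $a\cdot(b\otimes b')\cdot a'=(a*b)\otimes(b'*a')$. The multiplication $p\colon B\to A$ is a map of bimodules, and $i(a)=a\otimes1$ satisfies $pi=\mathrm{id}_A$. For $u,v\in B$, we put
\[
u\dashv v=u\cdot p(v),\qquad u\vdash v=p(u)\cdot v,\qquad u\prec v=i\bigl(p(u)\prec p(v)\bigr).
\]
Since $p$ is a map of bimodules, we have $p(u\dashv v)=p(u\vdash v)=p(u)*p(v)$. This formula and the bimodule axioms give \eqref{eq:dias}. The same formula gives \eqref{eq:mixed}, because $u\prec v$ depends only on $p(u)$ and $p(v)$.

Furthermore, $p$ commutes with $\prec$, and $u\vdash i(a)=i(p(u)*a)$. It follows that each monomial occurring in $r_2$ or $r_3$ is computed by applying $p$ to the arguments, evaluating the monomial in $A$ with $*$ in place of $\vdash$, and applying $i$. Hence $r_2$ and $r_3$ vanish in $B$, and $B$ is a $\calY$-algebra.

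The map $i$ is a homomorphism of dendriform algebras, and $i(a)\dashv i(b)=a\otimes b$. So if $A$ is the free dendriform algebra on one generator $w$, then the graded algebra $B$ is generated by $i(w)$. Its Hilbert series is $C(1+C)$, and we obtain the coefficientwise inequality
\begin{equation}\label{eq:lower}
f_\calY(t)\ge C+C^2 .
\end{equation}

\emph{The Koszul property.} We apply Proposition~\ref{prop:filtered}, with $E$ spanned by $\diamond$ and $F$ spanned by $\vdash$ and $\prec$. The top components of $r_8$ and $r_9$ are $R(\diamond,\diamond)$ and $L(\diamond,\diamond)$. They define the operad $\calN$ with $f_\calN(t)=t+t^2$, which is the dual of a free operad and hence is Koszul. The remaining relations are homogeneous. The elements $r_1$, $r_2$, $r_3$ define $\Dend$, and $r_4,\ldots,r_7$ are the elements $w-\lambda(w)$ for the map $\lambda\colon F\oc E\to E\oc F$ given by
\[
L(\diamond,\vdash)\mapsto0,\qquad L(\diamond,\prec)\mapsto0,\qquad R(\prec,\diamond)\mapsto0,\qquad R(\vdash,\diamond)\mapsto L(\vdash,\diamond).
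\]
The series of $\calN\circ\Dend$ is $C+C^2$, so \eqref{eq:lower} is the required assumption on dimensions. We conclude that $\calY$ is Koszul and $f_\calY(t)=C+C^2$. Finally, \eqref{eq:catalan} can be rewritten as $C+C^2=C/t-1-C$, which gives the dimension formula.
\end{proof}

The first dimensions of the components of $\calY$ are $1,3,9,28,90$. Every completion maps onto $\Dend$, so the exponential growth rate of its dimensions is at least $4$. Both $\calX$ and $\calY$ attain this bound.

\subsection{Other splittings of associativity}

Our construction of $\calX$ applies equally well to any Koszul operad that contains an associative product.

\begin{corollary}\label{cor:other}
Let $\calQ$ be a Koszul operad with a morphism $\psi\colon\As\to\calQ$. Then the composite
\[
\calQ^!\xrightarrow{\ \psi^!\ }\As\xrightarrow{\ \psi\ }\calQ
\]
factors through a self-dual Koszul operad $\calO$ as in Theorem~\ref{th:factor}. If, moreover, $f_{\calQ^!}(t)=t/(1-at+bt^2)$, then $\dim\calO(n)=(2a)^{n-1}$.
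\end{corollary}

\begin{proof}
We have $(\psi\psi^!)^!=\psi\psi^!$, so we may take $\calO=\Cyl(\psi\psi^!)$. Put $G=f_\calQ(t)$. Since $\calQ$ is Koszul, we have $-f_{\calQ^!}(-G)=t$, see \cite{GK} and \cite[Sec.~7.5]{LV}. Under the assumption on $f_{\calQ^!}$, this means that $(1+aG+bG^2)/G=1/t$. Therefore
\[
\frac1{f_\calO(t)}=\frac1{f_{\calQ^!}(G)}=\frac{1-aG+bG^2}{G}=\frac1t-2a,
\]
as claimed.
\end{proof}

For example, the operad of tridendriform algebras is Koszul, and the sum of its three generators is associative. Its dual, the operad of triassociative algebras, has dimension $2^n-1$ in arity $n$ \cite{LR}. Here $a=3$ and $b=2$, so we obtain a self-dual Koszul operad with dimensions $6^{n-1}$ that plays the role of $\calX$ for trialgebras.

\begin{remark}
It is observed in \cite[Sec.~5]{DJ} that the functional equation satisfied by the series of a self-dual Koszul operad with four generators does not suffice to deduce the dimensions $4^{n-1}$. Theorem~\ref{th:factor} shows that other dimensions do occur. The zero morphism $\Dend\to\Dias$ is self-dual, and its cylinder is a self-dual Koszul operad with the series
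\[
f_{\Dend}(f_{\Dias}(t))=t+4t^2+16t^3+68t^4+304t^5+\cdots .
\]
\end{remark}

\begin{thebibliography}{9}

\bibitem{DG}
V.~Dotsenko and J.~Griffin,
\emph{Cacti and filtered distributive laws},
Algebr. Geom. Topol. \textbf{14} (2014), 3185--3225.

\bibitem{DJ}
V.~Dotsenko and M.~Jumadildayev,
\emph{Binomial coefficients and the operadic butterfly},
preprint arXiv:2609.33480 (2026).

\bibitem{GK}
V.~Ginzburg and M.~Kapranov,
\emph{Koszul duality for operads},
Duke Math. J. \textbf{76} (1994), 203--272.

\bibitem{Dialgebras}
J.-L.~Loday,
\emph{Dialgebras},
in: Dialgebras and related operads, Lecture Notes in Math. \textbf{1763}, Springer, Berlin, 2001, 7--66.

\bibitem{Butterfly}
J.-L.~Loday,
\emph{Completing the operadic butterfly},
Georgian Math. J. \textbf{13} (2006), 741--749.

\bibitem{LR}
J.-L.~Loday and M.~Ronco,
\emph{Trialgebras and families of polytopes},
Contemp. Math. \textbf{346} (2004), 369--398.

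\bibitem{LV}
J.-L.~Loday and B.~Vallette,
\emph{Algebraic operads},
Grundlehren Math. Wiss. \textbf{346}, Springer, Heidelberg, 2012.

\bibitem{Markl}
M.~Markl,
\emph{Distributive laws and Koszulness},
Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 307--323.

\end{thebibliography}

\end{document}
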